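\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{stmt}[thm]{Statement}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cs}{\mathit{cs}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\mdeg}{mdeg}

\begin{document}

\title{Seifert hypersurfaces of 2-knots and cycles of flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taniguchi's main theorem on Seifert hypersurfaces asserts that the invariants $r_s$ and $\Gamma$ of a homology sphere spanning a $2$-knot are Chern--Simons invariants of representations of cyclic covers of the knot complement, with a bound on the covering degree. We give a short proof, with the same bound, when there are finitely many flat connections at the relevant level. The theorem cannot be proved in its stated generality: we give counterexamples to both of its parts. With no finiteness hypothesis, we prove the corresponding assertion for the infinite cyclic cover.
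\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Chern--Simons invariants of 2-knots}

Let $K\subset S^4$ be a smooth oriented $2$-knot with group $G(K)$. A closed oriented $3$-manifold $Y$ is a \emph{Seifert hypersurface} of $K$ if $K$ bounds a smoothly embedded punctured copy of $Y$. Write $G_j(K)$ for the kernel of $G(K)\to\Z\to\Z/j$, and $G_\infty(K)$ for the commutator subgroup. A representation $\rho\colon G_j(K)\to SU(2)$ has a Chern--Simons invariant
\[
\cs_{K,j}(\rho)=\cs_Y(\rho|_Y)\in\R/\Z\cong(0,1].
\]

When $Y$ is a homology sphere, filtered instanton homology provides the invariants $r_s(Y)$ of Nozaki, Sato and Taniguchi \cite{NST} and $\Gamma_{-Y}(k)$ of Daemi \cite{D}. Taniguchi \cite{T} attaches to them numbers $l^s_Y$ and $l^k_Y$, which count generators of the Floer complex at these levels. Throughout the paper,
\[
(r,l)=(r_s(Y),\,l^s_Y),\ \ s\in[-\infty,0],
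\qquad\text{or}\qquad
(r,l)=(\Gamma_{-Y}(k),\,l^k_Y),\ \ k\in\Z_{>0}.
\]
The two parts of his main theorem read as follows.\footnote{Numbers of statements in \cite{T} and \cite{ADHLP} refer to the arXiv versions.}

\begin{stmt}[{\cite[Theorem 1.6]{T}}]\label{stmt}
If a homology sphere $Y$ is a Seifert hypersurface of $K$, and $r$ and $l$ are finite, then $r \bmod 1$ lies in $\im\cs_{K,j}$ for some $1\le j\le l$.
\end{stmt}

Our aim was a simpler proof of Statement~\ref{stmt}. \emph{We do not prove it at full strength, because it is false.} What we prove is the following. Let $R_r(Y)$ be the space of gauge equivalence classes of irreducible flat $SU(2)$-connections on $Y$ with $\cs_Y\equiv r \bmod 1$.

\begin{thm}\label{main}
Let a homology sphere $Y$ be a Seifert hypersurface of $K$, and suppose $r<\infty$.
\begin{enumerate}
\item If $R_r(Y)$ is finite, then for some $1\le j\le\min\{l,\#R_r(Y)\}$ there is a representation of $G_j(K)$ whose restriction to $Y$ lies in $R_r(Y)$. In particular, Statement~\ref{stmt} holds in this case.
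\item In all cases, $r\bmod 1$ lies in $\im\cs_{K,\infty}$.
\end{enumerate}
\end{thm}

Part (1) covers every homology sphere with non-degenerate Chern--Simons functional, including the Brieskorn spheres with three singular fibers. Its hypothesis cannot be dropped, even if $\cs_Y$ is Morse--Bott. Put
\[
P=-\Sigma(2,3,5),\qquad Q=-\Sigma(2,3,11).
\]
Let $K_1$, $K_2$, $K_3$ be the $5$-twist spun $T(2,3)$, the $3$-twist spun $T(2,5)$ and the $11$-twist spun $T(2,3)$. These knots are fibered \cite{Z}, and we orient them so that their closed fibers are $P$, $P$ and $-Q$.

\begin{thm}\label{counter}
\begin{enumerate}
\item Let $K=K_1\#K_2$ and $Y=P\#P$. Then $\Gamma_{-Y}(4)=\frac{98}{120}$ and $l^4_Y\le4$, but $\frac{98}{120}\in\im\cs_{K,j}$ if and only if $15$ divides $j$.
\item Let $K=K_1\#K_2\#K_3$ and $Y=P\#P\#(-Q)$. Then Statement~\ref{stmt} fails both for $r=r_{-\infty}(Y)$ and for $r=\Gamma_{-Y}(1)$.
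\end{enumerate}
\end{thm}

Part (1) also answers the question in \cite[Section 2.1]{T} of whether the image of the functional can depend on $j$.

\subsection{Homology spheres in negative definite 4-manifolds}

Theorem~\ref{main} is a special case of the next result, which takes the place of \cite[Theorem 1.11]{T} for non-separating embeddings.

\begin{thm}\label{emb}
Let $X$ be a closed connected negative definite $4$-manifold, and $Y\subset X$ a homology sphere with $[Y]\neq0$ and $r<\infty$. Let $W$ be $X$ cut open along $Y$, and let $X_j$ be the $j$-fold cyclic cover dual to $Y$.
\begin{enumerate}
\item For some $1\le j\le l$ there are distinct components $R_1,\dots,R_j$ of $R_r(Y)$ and flat connections $B_1,\dots,B_j$ on $W$ such that $B_i$ lies in $R_i$ at the incoming end and in $R_{i+1}$ at the outgoing end. Here $R_{j+1}=R_1$.
\item If $R_r(Y)$ is finite, then for some $1\le j\le\min\{l,\#R_r(Y)\}$ an element of $R_r(Y)$ extends to a flat connection on $X_j$.
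\item There is a flat connection on $X_\infty$ whose restriction to $Y$ has Chern--Simons invariant $r \bmod 1$.
\end{enumerate}
\end{thm}

The idea is that the cobordism map of $W$ preserves the set of cycles that defines $r$, so its diagonal block at level $r$ is not nilpotent. A non-nilpotent matrix of size at most $l$ has a closed chain of at most $l$ non-zero entries, and each such entry gives a flat connection on $W$. This treats $r_s$ and $\Gamma$ together. Parts (1) and (2) use only one copy of $W$ and one small perturbation.

Producing a flat connection from equality in a cobordism inequality is due to Daemi \cite[Theorem 3]{D}, and to \cite{NST} for $r_s$. Aceto, Daemi, Hom, Lidman and Park \cite{ADHLP} apply this to components of the representation space at the level $\Gamma_Y(k)$. Closing up the connection by the pigeonhole principle is Taniguchi's idea. He applies the principle to slices of an instanton on a long composite of copies of $W$, whereas we apply it to a matrix. Sums of twist spins with coprime twisting were used by Kanenobu \cite{K} for a different purpose.

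Section~\ref{prelim} collects the Floer theory we need. Section~\ref{proof} proves Theorems~\ref{main} and~\ref{emb}. Section~\ref{examples}, on which those proofs do not depend, proves Theorem~\ref{counter} and locates the gap in \cite{T}.

\section{Preliminaries}\label{prelim}

\subsection{Flat connections and cyclic covers}

For a homology sphere $Y$, the space $R(Y)$ of flat $SU(2)$-connections modulo gauge is compact and has finitely many components. The trivial connection $\theta$ is isolated and is the only reducible point. Modulo gauge transformations of degree zero, $\cs_Y$ is real valued, and its set $\Lambda_Y$ of critical values is discrete. Our conventions are those of \cite{NST,T}; in particular a cobordism $W\colon Y\to Y'$ has $\partial W=Y\sqcup -Y'$.

In Theorem~\ref{emb}, $W$ is a connected negative definite cobordism from $Y$ to itself. The cover $X_j$ is a cyclic union of $j$ copies of $W$, and $X_\infty$ is a doubly infinite chain of them. By Stokes' theorem, a flat connection on any union of consecutive copies has the same Chern--Simons invariant in $\R/\Z$ on each copy of $Y$. On $X_j$ this number is the functional $\cs^j_{X,[Y]}$ of \cite{T}.

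Surgery on a $2$-knot $K$ gives a homology $S^1\times S^3$, denoted $X(K)$, in which a Seifert hypersurface $Y$ closes up to a generator of $H_3$. We have $\pi_1(X(K)_j)=G_j(K)$, and $\cs_{K,j}$ is by definition $\cs^j_{X(K),[Y]}$.

\subsection{The filtered complex and cobordism maps}

We use non-degenerate regular holonomy perturbations $\pi$. They are always assumed small, as are the auxiliary perturbations on cobordisms. Let $C_*(Y)$ be the $\Z$-graded Floer complex over $\Q$. Its generators are the irreducible critical points of $\cs_{Y,\pi}$ modulo gauge transformations of degree zero, and each $C_i(Y)$ is finite dimensional.

By Uhlenbeck compactness, a generator $a$ is close to a unique component $R(a)$ of $R(Y)\setminus\{\theta\}$. Also $\cs_{Y,\pi}(a)$ is close to a unique element $|a|\in\Lambda_Y$, which we call the \emph{level} of $a$. The level $|z|$ of a chain is the largest level of a generator occurring in it.

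Besides the differential $\partial$, there are an operator $U$ of degree $-4$ and a functional $D_1\colon C_*(Y)\to\Q$, supported in degrees $1 \bmod 8$, which counts trajectories to $\theta$. Call a connected cobordism $W\colon Y\to Y'$ \emph{admissible} if $b_1(W)=b^+(W)=0$. It induces a map $T=T_W\colon C_*(Y)\to C_*(Y')$. The coefficient $\langle Ta,b\rangle$ is a signed count of perturbed instantons from $a$ to $b$ on the manifold $W^*$ with cylindrical ends.

We use the following standard facts; see \cite[Chapter 7]{Do}, \cite{Fr}, \cite[Section 2]{D} and \cite[Section 2]{NST}.

\begin{itemize}
\item[(F1)] $T$ is a chain map of degree zero. Neither $\partial$ nor $T$ raises levels.
\item[(F2)] There is a functional $\Delta_1$ with $D_1T=cD_1+\Delta_1\partial$, where $c=\#H_1(W;\Z)$. Both $D_1|_{C_1}$ and $\Delta_1|_{C_0}$ vanish on generators of negative level.
\item[(F3)] $D_1\partial=0$, and $U$ takes boundaries of odd degree to boundaries. If $w$ is a cycle of odd degree with $D_1w=0$, then $Uw$ is a cycle and $UTw-TUw$ is a boundary.
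\end{itemize}

\subsection{The invariants $r$ and $l$}

Define a degree $d$ and a subset $Z\subset C_d(Y)$ as follows.
\begin{itemize}
\item For $r=r_s(Y)$, put $d=1$. The set $Z$ consists of the chains $z$ with $D_1z\ne0$ such that $\partial z$ involves only generators of level less than $s$.
\item For $r=\Gamma_{-Y}(k)$, put $d=4k-3$. The set $Z$ consists of the cycles $z$ with $D_1U^iz=0$ for $0\le i<k-1$ and $D_1U^{k-1}z\neq0$.
\end{itemize}
If $r<\infty$, the definitions say that for all sufficiently small perturbations
\begin{equation}\label{minmax}
r=\min\{|z| : z\in Z\}.
\end{equation}

Indeed, $r_s(Y)$ is the supremum of those $t$ for which the class of $D_1$ vanishes in the filtered cohomology $I^1_{[s,t]}(Y;\Q)$. For a regular value $t$, this class is non-zero exactly when $Z$ has an element of level less than $t$.

For $\Gamma$, Daemi works over a Novikov field with variable $\lambda$, and minimizes $\mdeg(D_1U^{k-1}\zeta)-\mdeg(\zeta)$ over chains $\zeta$ satisfying the conditions defining $Z$. Identify each generator $a$ with $\lambda^{-\cs_{Y,\pi}(a)}[a]$. Then $\zeta=\sum_t\lambda^tz_t$ with $z_t\in C_d(Y)$, and the vanishing conditions hold for each $z_t$ separately. Replacing $\zeta$ by the first $z_t$ with $D_1U^{k-1}z_t\ne0$ does not increase the quantity being minimized. For $z\in Z$ this quantity is the largest value of $\cs_{Y,\pi}$ on a generator occurring in $z$. Letting $\pi\to0$ gives \eqref{minmax}, since $\Lambda_Y$ is discrete.

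The number $l^s_Y$ is the least $N$ such that, for some metric, there are arbitrarily small perturbations with at most $N$ generators of degree $d$ and level $r$. The number $l^k_Y$ is the sum of the analogous numbers over all degrees congruent to $d$ mod $8$.\footnote{The definition of $l^k_Y$ in \cite[Section 3.1]{T} is printed with $\Gamma_Y(k)$, while the proof in Section 7 there uses $\Gamma_{-Y}(k)$. We follow the proof. The printed definition gives $l^k_Y=1$ in our examples, so they are counterexamples on either reading.} In both cases we may therefore take the perturbation arbitrarily small and have at most $l$ generators of degree $d$ and level $r$.

\begin{lem}\label{inv}
If $W\colon Y\to Y$ is admissible, then $T(Z)\subset Z$.
\end{lem}

\begin{proof}
Let $z\in Z$. In the case of $r_s$, the chain $\partial Tz=T\partial z$ involves only levels less than $s$, by (F1). Since $s\le0$, (F2) gives $D_1Tz=cD_1z\neq0$.

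In the case of $\Gamma$, (F3) and induction show that $U^iz$ is a cycle and $U^iTz-TU^iz$ is a boundary for $0\le i\le k-1$. By (F2), $D_1U^iTz=cD_1U^iz$ for these $i$.
\end{proof}

\section{Convergence and proof of the main theorems}\label{proof}

\subsection{Instantons of small energy}

\begin{lem}\label{flat}
Let $W\colon Y\to Y'$ be admissible. For all sufficiently small perturbations the following holds. If $|a|=|b|$ and $\langle Ta,b\rangle\ne0$, then some flat connection on $W$ restricts to an element of $R(a)$ on $Y$ and to an element of $R(b)$ on $Y'$.
\end{lem}

\begin{proof}
Suppose not. There are then perturbations $\pi_n\to0$ and instantons $A_n$ from $a_n$ to $b_n$, with $|a_n|=|b_n|$, for which the conclusion fails. After passing to a subsequence, $R=R(a_n)$ and $R'=R(b_n)$ do not depend on $n$. The energy identity gives
\[
\|F(A_n)\|^2_{L^2(W)}+\|F(A_n)+\pi_n(A_n)\|^2_{L^2(W^*\setminus W)}
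\le C\bigl(\cs_{Y,\pi_n}(a_n)-\cs_{Y',\pi_n}(b_n)\bigr)+o(1),
\]
and the right side tends to zero. So $F(A_n)\to0$ in $L^2$ on $W$, and uniformly on all cylinders of unit length in the ends. Uhlenbeck compactness thus applies without bubbling. A subsequence converges modulo gauge, in $C^0$ on compact sets, to a flat connection $B$.

Let $A_n(t)$ be the slices of $A_n$ along the incoming end, and measure distance between gauge orbits in $L^2$. The distance from $A_n(t)$ to $R(Y)$ tends to zero uniformly in $t$. Otherwise we could apply the same compactness to unit cylinders around slices that stay away from $R(Y)$.

The components of $R(Y)$ are a positive distance apart, and $t\mapsto A_n(t)$ is a continuous path with limit $a_n$. Hence the whole path lies within $o(1)$ of $R$, and $B|_Y\in R$. In the same way $B|_{Y'}\in R'$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{emb} and \ref{main}}

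\begin{proof}[Proof of Theorem~\ref{emb}]
(1) Surgery on loops representing a basis of $H_1(W;\Q)$ does not change the intersection form, and replaces $\pi_1(W)$ by a quotient. Flat connections on the new cobordism give flat connections on the old one with the same boundary values. So we may assume that $W$ is admissible.

Fix a perturbation small enough for \eqref{minmax} and Lemma~\ref{flat}, such that the span $V$ of the generators of degree $d$ and level $r$ has dimension $N\le l$. Write $z\mapsto\bar z$ for the coordinate projection to $V$, and $\bar T\colon V\to V$ for the corresponding diagonal block of $T$.

Choose $z\in Z$ with $|z|=r$. By Lemma~\ref{inv}, $T^Nz\in Z$, so $|T^Nz|\geq r$. Since $T$ does not raise levels, $|T^Nz|=r$ and
\[
\bar T^{N}\bar z=\overline{T^Nz}\neq0 .
\]
Expanding the matrix power, we find generators $a_0,\dots,a_N$ of $V$ with $\langle Ta_i,a_{i+1}\rangle\neq0$ for all $i<N$.

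Two of these $N+1$ generators are equal, so the sequence $R(a_0),\dots,R(a_N)$ has a repetition. Take a shortest stretch with $R(a_m)=R(a_{m+j})$ and $j\ge1$. Then $j\le N\le l$, and the components $R(a_m),\dots,R(a_{m+j-1})$ of $R_r(Y)$ are distinct. Lemma~\ref{flat}, applied to consecutive pairs, gives $B_1,\dots,B_j$.

(2) Each $R_i$ is now a point, so the outgoing end of $B_i$ is isomorphic to the incoming end of $B_{i+1}$. Gluing along these isomorphisms gives a flat connection on $X_j$.

(3) The proof of (1) applies to every connected negative definite cobordism from $Y$ to itself. Apply it to the union $W_n\subset X_\infty$ of the $2n$ copies of $W$ nearest to a fixed copy of $Y$. It shows that the compact space
\[
\{\rho\colon\pi_1(W_n)\to SU(2) \mid \cs_Y(\rho|_Y)\equiv r \bmod 1\}
\]
is non-empty. The inverse limit of these spaces under restriction is therefore non-empty. Any element of it is the required representation of $\pi_1(X_\infty)=\varinjlim\pi_1(W_n)$.
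\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply parts (2) and (3) of Theorem~\ref{emb} to $X(K)$, which has $b_2=0$.
\end{proof}

\section{Counterexamples}\label{examples}

\subsection{Connected sums of twist spun knots}

Put $(p_1,p_2,p_3)=(5,3,11)$, and let $N_i$ be the fundamental group of the fiber of $K_i$. By Zeeman's theorem \cite{Z}, $G(K_i)=N_i\rtimes\langle\mu\rangle$, where $\mu$ is a meridian and $\mu^{p_i}$ is central. For $n=2,3$ and $K=K_1\#\cdots\#K_n$, van Kampen's theorem gives
\[
G_j(K)=(N_1*\cdots*N_n)\rtimes\langle\mu^j\rangle .
\]

\begin{lem}\label{group}
Suppose $\rho\colon G_j(K)\to SU(2)$ is non-trivial on at least two of the $N_i$. Then $p_i$ divides $j$ whenever $\rho|_{N_i}$ is non-trivial.
\end{lem}

\begin{proof}
Put $u=\rho(\mu^j)$. As $N_i$ is perfect, $\rho|_{N_i}$ is irreducible if it is non-trivial. In that case $u^{p_i}$ commutes with $\rho(N_i)$, so $u^{p_i}=\pm1$. This holds for two distinct primes, so $u=\pm1$.

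Thus $\rho|_{N_i}$ is unchanged by conjugating its argument by $\mu^j$ or by $\mu^{p_i}$. If $p_i\nmid j$, it is unchanged by conjugating by $\mu$, so it extends to $G(K_i)$ with $\mu\mapsto1$. A meridian normally generates $G(K_i)$, so $\rho|_{N_i}$ is trivial.
\end{proof}

\subsection{Flat connections on the fibers}

By \cite{FS}, all flat connections on $P$ and $Q$ are non-degenerate. The irreducible ones are as follows.
\begin{itemize}
\item $P$ has two, $\alpha$ and $\beta$. They have lifts with $(\text{level},\text{degree})=(\frac1{120},1)$ and $(\frac{49}{120},5)$.
\item $Q$ has four, with Chern--Simons invariants $\frac1{264},\frac{49}{264},\frac{97}{264},\frac{169}{264}$ and odd degrees. On $-Q$ the invariants change sign and the degrees are even.
\end{itemize}

A component of the flat moduli space of a connected sum of these manifolds is specified by a flat connection on each summand. If $m\ge1$ of them are irreducible, we say that the component has \emph{width} $m$. It is then a Morse--Bott component diffeomorphic to $SO(3)^{m-1}$. Chern--Simons invariants add, and a component of width one has the degree of its irreducible constituent; see \cite[Section 2]{ADHLP}.

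On $P\#P\#(-Q)$ the critical values are
\[
\frac{x}{120}-\frac{y}{264} \bmod 1,\qquad x\in\{0,1,2,49,50,98\},\quad y\in\{0,1,49,97,169\}.
\]
The five values of $y$ are distinct mod $11$, so a critical value determines $y$, and then $x$. Hence each non-empty $R_r$ has at most two components, exchanged by swapping the copies of $P$. The same holds on $P\#P$, where $y=0$.

Given a Morse function on a Morse--Bott critical set $R_r$, there are arbitrarily small perturbations whose generators of level $r$ correspond to its critical points. This is the usual finite dimensional reduction; see \cite{BH}, and \cite[Lemmas 6.2 and 6.4]{T} for the class of perturbations in the definition of $l$. Since $SO(3)$ has a Morse function with four critical points,
\begin{equation}\label{bound}
l\le \nu\cdot4^{m-1}\quad\text{if $R_r$ consists of $\nu$ components of width $m$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{counter}(1)]
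It is computed in \cite[Section 4]{ADHLP} that $\Gamma_{\#_n\Sigma(2,3,5)}(2n)=49n/120$. So $r=\Gamma_{-Y}(4)=\frac{98}{120}$. The set $R_r(Y)$ is the single component $(\beta,\beta)$, and $l^4_Y\le4$ by \eqref{bound}.

A representation of $G_j(K)$ with invariant $r$ is non-trivial on $N_1$ and on $N_2$. Lemma~\ref{group} forces $15\mid j$. Conversely, if $15\mid j$ then $G_j(K)=\pi_1(Y)\times\Z$, and every representation of $\pi_1(Y)$ extends.
\end{proof}

\subsection{The invariant $r_{-\infty}$}

From now on $Y=P\#P\#(-Q)$. The next lemma allows us to prove Theorem~\ref{counter}(2) without computing $r_{-\infty}(Y)$.

\begin{lem}\label{notsingle}
$r_{-\infty}(Y)\neq\frac1{120}$.
\end{lem}

\begin{proof}
The manifolds $-P$ and $-Q$ are the $-1$ and $-\frac12$ surgeries on the left-handed trefoil. Attaching $(-1)$-framed $2$-handles along the knot and then along a longitude gives negative definite cobordisms $S^3\to P$ and $P\to Q$. Both are simply connected, since each kills a meridian of the trefoil.

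Reading their composite backwards gives a cobordism $-Q\to S^3$. Removing from $P\to Q$ a neighborhood of an arc joining the ends, and a ball, gives a cobordism $P\#(-Q)\to S^3$. These are also simply connected and negative definite.

Summing them along arcs with product cobordisms, we obtain admissible cobordisms, and hence chain maps
\[
E_i\colon C_*(P)\to C_*(P\#P),\qquad F_i\colon C_*(Y)\to C_*(P),\qquad H\colon C_*(Y)\to C_*(P\#P).
\]
For $E_i$ and $F_i$, with $i=1,2$, the product part is $M\times[0,1]$ with $M$ the $i$th copy of $P$. For $H$ it is $M\times[0,1]$ with $M=P\#P$. In each case the cobordism $W$ has $\pi_1(W)=\pi_1(M)$. By (F2), all five maps preserve the value of $D_1$ on cycles.

The only generator of level $\frac1{120}$ on $P$ is $\alpha$. On $P\#P$ and on $Y$ there are two, $\alpha_1$ and $\alpha_2$, where $\alpha_i$ is $\alpha$ on the $i$th copy of $P$ and is trivial elsewhere. All of these are non-degenerate and of degree one. We take perturbations vanishing near them.

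Let $a$ and $b$ be such generators at the two ends of one of the cobordisms $W$. If no flat connection on $W$ restricts to both, the coefficient from $a$ to $b$ is zero by Lemma~\ref{flat}. Otherwise there is exactly one such connection $B$, because $\pi_1(W)=\pi_1(M)$. It is irreducible and has index zero, and
\[
H^1(W;\ad B)=H^1(M;\ad B)=0.
\]
So $B$ is a regular solution of the unperturbed equation. As the perturbations tend to zero, instantons from $a$ to $b$ converge to $B$. On compact sets this follows from the proof of Lemma~\ref{flat}, and on the ends from the non-degeneracy of $a$ and $b$. By the implicit function theorem there is exactly one instanton for small perturbations, and the coefficient is $\pm1$.

Suppose now that $r_{-\infty}(Y)=\frac1{120}$. By \eqref{minmax} there is a cycle $z\equiv c_1\alpha_1+c_2\alpha_2$ with $D_1z\neq0$, where $\equiv$ means equality modulo generators of level less than $\frac1{120}$. The previous paragraph gives
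\[
E_i\alpha\equiv\pm\alpha_i,\qquad F_iz\equiv\pm c_i\alpha,\qquad Hz\equiv\pm c_1\alpha_1\pm c_2\alpha_2 .
\]
On $P$ and on $P\#P$, every generator of level less than $\frac1{120}$ has negative level. Thus $D_1$ vanishes on the omitted terms.

Put $\delta=D_1\alpha$. Since $C_0(P)=0$, $\alpha$ is a cycle, and the first formula gives $D_1\alpha_i=\pm\delta$ on $P\#P$. The other two formulas then give
\[
D_1z=\pm c_1\delta,\qquad D_1z=\pm c_2\delta,\qquad D_1z=\pm c_1\delta\pm c_2\delta .
\]
Hence $D_1z=\pm D_1z\pm D_1z$. For every choice of signs this forces $D_1z=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}(2)]
By \cite[Section 1.1]{NST}, the manifold $-Y=2\Sigma(2,3,5)\#(-\Sigma(2,3,11))$ has Fr\o yshov invariant $1$, and consequently $r=r_{-\infty}(Y)=\Gamma_{-Y}(1)$ is finite. By \eqref{minmax} there is a generator of degree one and level $r$. So $R_r(Y)$ consists of one or two components of the same width $m$.

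Suppose $m=1$. The generators coming from $-Q$ have even degree, and those coming from $\beta$ have degree $5 \bmod 8$. So our generator is a degree one lift of some $\alpha_i$, and $r=\frac1{120}$. This contradicts Lemma~\ref{notsingle}.

Thus $m=2$ or $m=3$. A representation of $G_j(K)$ with invariant $r$ is non-trivial on $m$ of the groups $N_i$. If $m=2$, then $l\le8$ by \eqref{bound}, while $j\geq3\cdot5=15$ by Lemma~\ref{group}. If $m=3$, then $l\le32$, while $j\ge3\cdot5\cdot11=165$. In both cases $l$ is finite and $j>l$.
\end{proof}

\subsection{Comparison with earlier statements}

\begin{rem}
The proof of \cite[Theorem 7.3]{T} assumes that a slice of an instanton of small energy is close to a critical point of the \emph{perturbed} functional, uniformly as the perturbation tends to zero. Small energy only puts the slice close to $R(Y)$. If $R_r(Y)$ has positive dimension, the slices can move along it.

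In Theorem~\ref{counter}(1), for example, the monodromy acts on $R_r(Y)\cong SO(3)$ by $g\mapsto u_1gu_2^{-1}$, where $u_1$ and $u_2$ have orders $5$ and $3$. This map is homotopic to the identity but has no periodic point of period less than $15$.

Our examples also contradict \cite[Theorem 1.11]{T}, with $X=X(K)$. The results on $\Sigma(2,3,5,7)$ in \cite{T} rely on the same step, and we do not recover them.
\end{rem}

\begin{rem}
Theorem 5(ii) of \cite{ADHLP} lets the two boundary values of a flat connection on $W$ be prescribed independently within their components. For components of positive dimension, the product cobordism shows that this is not possible. Corollary 6 there, which is deduced from it, conflicts for $n=2$ with Lemma~\ref{group}. We use neither statement. The computation of $\Gamma$ that we quote from \cite{ADHLP} does not depend on them, and Theorem~\ref{counter}(2) does not use that computation.
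\end{rem}

\begin{thebibliography}{99}

\bibitem{ADHLP} P.~Aceto, A.~Daemi, J.~Hom, T.~Lidman and J.~Park, \emph{Handle decomposition complexity and representation spaces}, arXiv:2210.06607.

\bibitem{BH} H.~U.~Boden and C.~M.~Herald, \emph{A connected sum formula for the $SU(3)$ Casson invariant}, J. Differential Geom. 53 (1999).

\bibitem{D} A.~Daemi, \emph{Chern--Simons functional and the homology cobordism group}, Duke Math. J. 169 (2020); arXiv:1810.08176.

\bibitem{Do} S.~K.~Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge Tracts in Mathematics 147, Cambridge University Press, 2002.

\bibitem{FS} R.~Fintushel and R.~J.~Stern, \emph{Instanton homology of Seifert fibred homology three spheres}, Proc. London Math. Soc. 61 (1990), 109--137.

\bibitem{Fr} K.~A.~Fr\o yshov, \emph{Equivariant aspects of Yang--Mills Floer theory}, Topology 41 (2002), 525--552.

\bibitem{K} T.~Kanenobu, \emph{Weak unknotting number of a composite $2$-knot}, J. Knot Theory Ramifications 5 (1996).

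\bibitem{NST} Y.~Nozaki, K.~Sato and M.~Taniguchi, \emph{Filtered instanton Floer homology and the homology cobordism group}, J. Eur. Math. Soc. 26 (2024); arXiv:1905.04001.

\bibitem{T} M.~Taniguchi, \emph{Seifert hypersurfaces of $2$-knots and Chern--Simons functional}, Quantum Topol. 13 (2022), 335--405; arXiv:1910.02234.

\bibitem{Z} E.~C.~Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. 115 (1965), 471--495.

\end{thebibliography}

\end{document}
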